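# All limit laws for the number of empty boxes in the Bernoulli sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ be the number of empty boxes within the occupancy range of the Bernoulli sieve. With no assumption on the stick-breaking factor $W$, we determine all nondegenerate limits of $(L_n-b_n)/a_n$ with $a_n\to\infty$. They are the spectrally negative self-decomposable laws, Iksanov's laws $Z_{\alpha,\beta}$, and the laws $\mathrm{Beta}(1,\theta)$, and each of them occurs. When $\mathbb E|\log W|<\infty$ we give a necessary and sufficient condition for convergence. It settles two open critical cases and disproves the necessity part of a conjecture of Iksanov. We also show that regular variation is necessary for convergence of $L_n/a_n$ to $Z_{\alpha,\beta}$ when $\beta<\alpha$.

## 1. Introduction and results

Let $W_1,W_2,\dots$ be independent copies of a random variable $W\in(0,1)$. Given these, throw $n$ balls independently, hitting box $k$ with probability $P_k=W_1\cdots W_{k-1}(1-W_k)$. Let $L_n$ be the number of empty boxes preceding the last occupied one. Put
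$$\xi=-\log W,\qquad \eta=-\log(1-W),\qquad \mu=\mathbb E\xi,\qquad \nu=\mathbb E\eta,$$
$$\bar F(x)=\mathbb P(\xi>x),\quad h(x)=\mathbb P(\eta>x),\quad m(t)=\int_0^t\bar F,\quad I(t)=\int_0^t h,\quad g=I/m .$$
Throughout, $\mathcal E$ is a standard exponential variable. Two laws have the same *type* if they differ by an increasing affine map.

### Known results

The known limit theorems give sufficient conditions.

* If $\mu+\nu<\infty$ and $\xi$ is nonlattice, then $L_n$ converges in law (Gnedin, Iksanov, Negadajlov and Rösler [4]).
* If $\mu=\infty$ and $h/\bar F\to c\in(0,\infty)$, then $L_n$ has a geometric limit with mean $c$ (Iksanov [6]).
* If $\bar F$ and $h$ vary regularly with indices $-\alpha$ and $-\beta$, where $0\le\beta<\alpha<1$, then $L_n\bar F(\log n)/h(\log n)\Rightarrow Z_{\alpha,\beta}$ (Iksanov [5]). This law has left endpoint $0$ and is determined by its moments
$$\mathbb EZ_{\alpha,\beta}^k=\frac{k!}{\phi_1\cdots\phi_k},\qquad \phi_k=\frac{\Gamma(1-\alpha)\,\Gamma(1+k(\alpha-\beta))}{\Gamma(1-\alpha+k(\alpha-\beta))}.\tag{1.1}$$
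The limit $Z_{\alpha,\alpha}=\mathcal E$ also occurs. Iksanov, Marynych and Vatutin [8] give finite-dimensional versions.
* Let $\mu<\infty=\nu$ and let $\xi$ be attracted to a stable law of index in $(1,2]$. Under further conditions on $h$, there are normal or stable limits [6, 8].

Two critical cases were left open in [6, Remark 1.4]. In [6, Remark 1.5] it is conjectured that, for $\mu<\infty$, the conditions listed there, including the critical ones, are necessary and sufficient for convergence. Iksanov, Marynych and Meiners [7] treat the analogous critical cases for independent $\xi,\eta$. They single out the dependent case as the main obstacle to describing *all* modes of weak convergence of $L_n$. We give that description.

### New results

For a finite measure $\mathsf M$ on $[0,\infty)$, let $\mathrm{ID}(\mathsf M)$ be the law with characteristic function
$$\exp\int\frac{e^{-i\theta y}-1+i\theta(y\wedge1)}{y^2\wedge1}\,\mathsf M(dy),$$
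where the integrand is $-\theta^2/2$ at $y=0$. It is self-decomposable exactly when
$$\mathsf M(dy)=\sigma^2\delta_0(dy)+(y^2\wedge1)\,k(y)\,y^{-1}dy\quad\text{with $k$ nonincreasing}.\tag{1.2}$$
Equivalently, its Lévy measure dominates its own image under multiplication by each $c\in(0,1)$; see [10, §15].

**Theorem 1 (classification).** *Let $W$ be arbitrary, and suppose $(L_n-b_n)/a_n\Rightarrow Z$, with $a_n>0$ and $Z$ nondegenerate.*

*If $a_n\to\infty$, then $Z$ has the type of one of the following:*

* *(a) $\mathrm{ID}(\mathsf M)$ with $\mathsf M\ne0$ as in (1.2), that is, a spectrally negative self-decomposable law;*
* *(b) $Z_{\alpha,\beta}$ with $0\le\beta<\alpha<1$, or $\mathcal E$;*
* *(c) $1-e^{-\rho\mathcal E}$ with $\rho>0$, that is, $\mathrm{Beta}(1,1/\rho)$.*

*Each of these laws is the limit, along the full sequence $n\to\infty$, for some $W$. In (a) one can take $\mu=1$.*

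*If $a_n\not\to\infty$, then $L_n$ itself converges in law. In this case either $\mu+\nu<\infty$ (the classical case), or $\mu=\infty$ and the limit is geometric.*

For example, the uniform law and the negatives of gamma, Gumbel and Dickman variables are all limits.

Class (a) arises under the condition

**(C)** $I(s)/I(t)\to0$ along all sequences with $t\to\infty$ and $\limsup m(s)/m(t)<1$.

When $\mu<\infty$, (C) just says that $\nu=\infty$. Given a normalization $a(t)$, define
$$\Theta_t(dy)=\frac1{m(t)}\int_0^t\mathbb P\Big(\frac{\xi h(x)}{a(t)m(t)}\in dy\Big)dx,\qquad \mathsf M_t=\frac{g(t)}{a(t)^2}\,\delta_0+(y^2\wedge1)\,\Theta_t .$$

**Theorem 2 (criterion).** *Assume (C) and $a(t)\to\infty$. Then $(L_{\lfloor e^t\rfloor}-b(t))/a(t)$ has a nondegenerate limit for some $b(t)$ if and only if both of the following hold:*

* *(i) $\mathsf M_t$ converges weakly on $[0,\infty)$ to a finite measure $\mathsf M\neq0$;*
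* *(ii) there is $z=z(t)\le t$ with $z\to\infty$, $m(z)\sim m(t)$ and $g(z)=o(a(t))$.*

*The limit is $\mathrm{ID}(\mathsf M)$ up to a shift. If $\mu<\infty$, then (ii) is automatic and $m(t)$ may be replaced by $\mu$ in $\mathsf M_t$.*

**Corollary 3 (the critical cases).** *Assume one of the following:*

* *$\alpha\in(1,2)$, $\bar F$ varies regularly with index $-\alpha$, and $t\bar F(c(t))\to1$;*
* *$\alpha=2$, $\ell(x)=\mathbb E[\xi^2;\xi\le x]$ is slowly varying and unbounded, and $t\ell(c(t))/c(t)^2\to1$.*

*Suppose $h(t)\sim Dt/c(t)^2$ with $D>0$. Then Theorem 2 gives convergence with $a=ch$. The limit is the sum of two independent variables. The first is normal with variance $\alpha/(2(\alpha-1)D\mu)$. For $\alpha<2$, the second is spectrally negative stable with Lévy tail $\mu^{-1-\alpha}y^{-\alpha}/(\alpha-1)$. For $\alpha=2$, it is normal with variance $\mu^{-3}$.*

So the conditions in the conjecture of [6] are sufficient. They yield only normal laws, stable laws and their convolutions, so by Theorem 1(a) they are not necessary.

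The last result is a converse to the main theorem of [5], analogous to the converse Darling–Kac theorem.

**Theorem 4.** *Let $0\le\beta<\alpha<1$. Then $L_n/a_n\Rightarrow Z_{\alpha,\beta}$ for some $a_n\to\infty$ if and only if $\bar F$ and $h$ vary regularly with indices $-\alpha$ and $-\beta$.*

We do not determine the domains of attraction of the geometric, exponential and beta limits.

Sections 3–5 treat three exhaustive regimes, defined in terms of $m$ and $I$ alone. Section 6 completes Theorem 1, and Section 7 proves Theorem 4. Limits are taken along sequences whose index is suppressed. Standard facts on regular variation are from [2].

## 2. Tools

Let the pairs $(\xi_k,\eta_k)$ arrive at the times of a unit Poisson process, and let $S_s$ be the sum of the $\xi$'s that have arrived by time $s$. For a starting point $t$, put
$$X_s=t-S_s,\qquad \tau=\inf\{s:X_s<0\},\qquad Y=X_{\tau-},\qquad \langle\psi\rangle=\int_0^\tau\psi(X_s)\,ds .$$
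We say that $X$ is killed at $\tau$. A jump from position $x$ is *marked* if its $\eta$ exceeds $x$. The number of marked jumps in $[0,\tau]$ is
$$R(t)=\#\{k\ge0:\ \xi_1+\dots+\xi_k\le t<\xi_1+\dots+\xi_k+\eta_{k+1}\}.$$
By [8, Lemmas 2.1–2.3], for every $W$,
$$L_{\lfloor e^t\rfloor}-R(t)\text{ is bounded in probability, and tends to $0$ in probability if }\mu=\infty.\tag{2.1}$$
We therefore work with $R$.

Its compensator is $A(t)=\langle h\rangle$. If $r\to\infty$ and either $R(t)/r$ or $A(t)/r$ is tight, then
$$(R(t)-A(t))/r\to0\quad\text{in probability}.\tag{2.2}$$
Indeed, stop when the tight one reaches $Kr$. The stopped martingale has second moment at most $Kr+1$.

Put
$$G(t)=\sup_{s\le t}g(s),\qquad \kappa(t)=\frac{t\bar F(t)}{m(t)},\qquad \psi_z(x)=\psi(x\vee z),$$
and define $t(v)$ by $m(t(v))=e^{-v}m(t)$, with $t(0)=t$. The functions $m$ and $I$ are concave, so $G(ut)\le uG(t)$ for $u\ge1$. Also $d\log m(t)=\kappa(t)\,dt/t$.

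Let $U(x)$ be the expected time that $S$ spends in $[0,x]$. The time spent in any interval of length $x$ has mean at most $U(x)$ and second moment at most $2U(x)^2$. Wald's identity for $\xi\wedge x$ gives Erickson's inequality
$$x/m(x)\le U(x)\le2x/m(x).\tag{2.3}$$

Let $q_k(t)=\mathbb EA(t)^k$. The Markov property gives Kac's formula $q_k=k\,U*(hq_{k-1})$. We also have $U*\bar F=1$. Hence the same formula shows that $\langle\bar F\rangle$ has moments $k!$, so it has the law of $\mathcal E$. Convolving Kac's formula with $\bar F$ gives
$$\int_0^t\bar F(t-s)q_k(s)\,ds=k\int_0^t h\,q_{k-1}.\tag{2.4}$$
Furthermore,
$$\frac{g(t)}4\le\frac1t\int_0^tq_1\le2g(t),\qquad \frac1t\int_0^tq_k\le k!\,(2G(t))^k.\tag{2.5}$$
The first bounds follow from $U(t/2)I(t/2)\le\int_0^tq_1\le U(t)I(t)$. The last follows by induction from $\int_0^tq_k\le kU(t)\,\mathbb E\int_0^{\eta\wedge t}q_{k-1}$.

Call a sequence of intervals $[z,t]$ *flat* if $z\to\infty$, $m(t)=O(m(z))$, and $\sup_{[\delta z,t]}\kappa\to0$ for every $\delta\in(0,1)$. The second part of the next lemma is a local form of a theorem of Erickson [3].

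**Lemma 5.** *Let $[z,t]$ be flat. Uniformly over nonincreasing $\psi\ge0$ that are constant on $[0,z]$,*
$$\mathbb E\Big|\langle\psi\rangle-\int_Y^t\frac{\psi(x)}{m(x\vee z)}dx\Big|=o\Big(\frac1{m(t)}\int_0^t\psi\Big).$$
*Moreover, $\mathbb P(Y\le x)=m(x)/m(t)+o(1)$ uniformly in $x\in[z,t]$.*

*Proof.* Decomposing $\psi$ into level sets, it suffices to treat the indicator of $[0,x]$ or $[0,x)$ for an arbitrary sequence $x\in[z,t]$. If $X$ misses this interval, both terms vanish.

The expected number of jumps larger than $\delta x$ that land in $[0,x]$ is at most $U(x)\bar F(\delta x)\le2\kappa(\delta x)/\delta\to0$. So, with probability tending to one, $X$ either misses the interval or enters it at $(1-o(1))x$.

During a time $ux/m(x)$ there is, with high probability, no jump larger than $\delta x$. The sum of the jumps truncated at $\delta x$ has mean $ux\,m(\delta x)/m(x)\sim ux$ and variance at most $u\delta x^2$. Thus $S_{ux/m(x)}/x\to u$ in probability.

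After entering, $X$ therefore spends time $(1+o_P(1))x/m(x)$ in the interval, and $Y=o_P(x)$. By bounded convergence, $\int_0^xdy/m(y\vee z)\sim x/m(x)$. Both terms, divided by $x/m(x)$, are bounded in $L^2$. This proves the first assertion.

Applied to $[x,t]$ and $\bar F_x$, it gives
$$\langle\bar F_x\rangle=\log\frac{m(t)}{m(Y\vee x)}+o_P(1).$$
The left side is at most the exponential variable $\langle\bar F\rangle$, with equality on $\{Y>x\}$. So $\{Y\le x\}$ and $\{\langle\bar F\rangle\ge\log(m(t)/m(x))\}$ differ by an event of vanishing probability. ∎

## 3. The concentrated regime

Assume (C) in this section.

### 3.1. A law of large numbers

Since $I(t/2)\ge I(t)/2$, (C) forces $m(t/2)\sim m(t)$. So $m$ is slowly varying and $\kappa\to0$.

Choose $z_*$ such that $I(s)\le I(x)/4$ whenever $x\ge z_*$ and $m(s)\le m(x)/2$. Split $(z_*,z]$ at the points $z_i$ with $m(z_i)=2^{-i}m(z)$. Then $I(z_i)\le4^{-i}I(z)$. Using (2.3), $\mathbb E[\eta;\eta\le z_i]\le I(z_i)$ and $I(\infty)=\infty$, we obtain
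$$g(z)\to\infty,\qquad G(z)\le2g(z)+O(1),\qquad \mathbb E\langle h-h_z\rangle\le\mathbb E[U(\eta);\eta\le z]\le8g(z)+O(1).\tag{3.1}$$

If $z\to\infty$ and $m(z)\sim m(t)$, then every $[\delta z,t]$ is flat, so $Y/z\to0$ in probability. For $\psi$ as in Lemma 5 it follows that
$$\mathbb E\Big|\langle\psi\rangle-\frac1{m(t)}\int_0^t\psi\Big|=o\Big(\frac1{m(t)}\int_0^t\psi\Big).\tag{3.2}$$
By (C), such a $z$ can be chosen with $I(z)=o(I(t))$. Then (2.2), (3.1) and (3.2) give
$$R(t)/g(t)\to1\quad\text{in probability}.\tag{3.3}$$

### 3.2. Fluctuations

**Proposition 6.** *Suppose that, along a sequence, $a\to\infty$, condition (ii) holds, and $\mathsf M_t$ converges weakly on $[0,\infty]$ to a finite measure $\mathsf M$. Put $p=\mathsf M\{\infty\}$. There is a centering $c$, depending only on $t,a,z$, such that:*

* *if $p=0$, then $(R(t)-c)/a\Rightarrow\mathrm{ID}(\mathsf M)$;*
* *if $0<p<1/2$, then $(R(t)-b)/a$ is not tight for any centering $b$.*

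*Proof.* Write $m_t=m(t)$.

**Step 1: a weight that removes the drift.** Define $w(x)$, $x\in\mathbb R$, by
$$\mathbb E[(\xi w(x))\wedge1]=h_z(x)/a,\tag{3.4}$$
and let $c=a\int_0^tw$. The function $w$ is nonincreasing and is constant on $(-\infty,z]$. With $w_0=h_z/(am_t)$, equation (3.4) reads $w\,m(1/w)=w_0m_t$. Hence $w\ge w_0$ wherever $w_0\ge1/t$.

For $x\in[z,t]$, monotonicity of $h$ gives $x\bar F(1/w_0(x))\le m_t\Theta_t(1,\infty)\le Cm_t$. Therefore $m(1/w_0(x))\ge m(\delta x)-C\delta m_t$ for every $\delta>0$. By slow variation, $w\le(1+o(1))w_0$ uniformly. In particular,
$$zw(z)\to0,\qquad aw(z)\to0.\tag{3.5}$$

Replacing $h(x)/(am_t)$ by $w(x)$ in $\Theta_t$ does not change $\lim\mathsf M_t$. Indeed, in either version, the points $x<z$ contribute mass $O(\kappa(z)+g(z)/a)=o(1)$. The points $x\ge z$ with $w_0(x)<1/t$ contribute $O(\mathbb E(\xi\wedge t)^2/(tm_t))$, which is $o(1)$ because $\kappa\to0$. Elsewhere $w/w_0\to1$ uniformly.

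**Step 2: a sum with an infinitely divisible limit.** Fix $K\ge1$. Summing over the jumps in $[0,\tau]$, put
$$V^K=\sum\Big(a^{-1}\mathbf 1\{\eta>X_{s-}\vee z\}-(\xi w(X_{s-}))\wedge K\Big).$$
Let $\Psi(x)+1$ be the characteristic function, at $\theta$, of a summand from position $x$. Put
$$f(y)=e^{-i\theta(y\wedge K)}-1+i\theta(y\wedge1).$$
If $\eta>z>\log2$, then $\xi<\log 2$. So the cross term between the two parts of a summand is $O(h_zw/a)=o(h_z/a^2)$. By (3.4), uniformly in $x$,
$$\Psi(x)=\mathbb Ef(\xi w(x))-(\theta^2/2+o(1))\,h_z(x)/a^2 .$$

Since $|f'(y)|\le Cy\mathbf 1\{y\le K\}$, the function $f$ is a linear combination of nondecreasing functions bounded by multiples of $y^2\wedge1$. So (3.2) applies. It shows that $\langle|\Psi|\rangle$ is below a fixed constant with probability tending to one, and that in probability
$$\langle\Psi\rangle\to\int\frac{f(y)}{y^2\wedge1}\,\mathsf M(dy).\tag{3.6}$$
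The process $\exp(i\theta V^K_s-\int_0^s\Psi(X_r)dr)$, stopped at $\tau$ or when $\int_0^s|\Psi(X_r)|dr$ reaches that constant, is a bounded martingale. Hence $V^K\Rightarrow Z^K$, where $Z^K$ has characteristic exponent given by the right side of (3.6).

**Step 3: comparison with $R$.** Let $E$ be the event that every jump satisfies $\xi\le(X_{s-}\vee z)/2$. Let $E_K$ be the event that every jump satisfies $\xi w(X_{s-}/2)\le K$. Bounding the expected number of violating jumps by (3.2) gives
$$\mathbb P(E^c)\le\frac{C}{m_t}\big(z\bar F(z/2)+m(t)-m(z/2)\big)\to0,\qquad \limsup\mathbb P(E_K^c)\le2\mathsf M[K,\infty].$$
By (3.1) and (ii),
$$R(t)/a=V^K+\sum(\xi w(X_{s-}))\wedge K+o_P(1).$$
The sum $\sum\xi w(X_{s-})$ is a lower Riemann sum for $\int_{X_\tau}^tw$. On $E$ we have $X_\tau\ge-z/2$, so this integral is $c/a+o(1)$. Thus
$$(R(t)-c)/a\le V^K+o_P(1).\tag{3.7}$$

We claim that equality holds in (3.7) on $E\cap E_K$. On this event every jump has $\xi\le t$ and $\xi w(X_s)\le K$, so the truncation is inactive. The error of the Riemann sum is at most $\sum\xi\,(w(X_s)-w(X_{s-}))$.

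Jumps of size at most $z$ contribute at most $zw(z)\to0$ to this error. For a jump of size $y\in(z,t]$, we may replace $w$ by $w^y=w\wedge(K/y)$. Each level lies in $(X_s-y,X_s]$ for an expected time at most $U(y)$, so
$$y\,\mathbb E\langle w^y(\cdot-y)-w^y\rangle\le KU(y).$$
The expected contribution of these jumps is therefore at most
$$K\,\mathbb E[U(\xi);z<\xi\le t]\le2K\,\frac{m(t)-m(z)+z\bar F(z)}{m(z)}\to0 .$$
This proves the claim.

**Step 4.** If $p=0$, let $K\to\infty$.

Suppose $0<p<1/2$. Choosing $K$ with $2\mathsf M[K,\infty]<1$ shows that $(R(t)-c)/a$ stays in a fixed compact set with probability bounded below. On the other hand, $Z^K$ is a variable that is tight in $K$, minus $K$ times a Poisson($p$) variable. So (3.7) gives $\liminf\mathbb P((R(t)-c)/a<-x)\ge1-e^{-p}$ for every $x$. These two facts exclude tightness under any centering. ∎

### 3.3. Proof of Theorem 2

Sufficiency follows from Proposition 6. For necessity, suppose $(R(t)-b)/a$ has a nondegenerate limit.

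*Condition (ii).* If $\mu<\infty$, let $z\to\infty$ slowly. Now let $\mu=\infty$. Given $\delta>0$, choose $K$ with $\mathbb P(|R(t)-b|>Ka)\le\delta$ for large $t$. By Doob's inequality, with probability at least $1-3\delta$, both $R(t)\ge b-Ka$ and
$$\sup_s\mathbb P(R(t)>b+Ka\mid\mathcal F_s)<1/2 .$$
On this event, at least $b-Ka-1$ marks have occurred by the time $X$ sits at $Y$. By the Markov property, $\mathbb P(R(x)>2Ka+1)<1/2$ at $x=Y$. By (3.3), $g(Y)\le3Ka$ for large $t$. Thus $g(Y)/a$ is tight.

Lemma 5 gives $\mathbb P(Y>t(v))\to1-e^{-v}>0$, and on this event $g(Y)\ge I(t(v))/m(t)$. Hence $I(t(v))=O(a\,m(t))$ for each $v>0$. By (C), $I(t(2v))=o(a\,m(t))$. Letting $v\to0$ slowly gives (ii).

*Condition (i).* Suppose that along a sequence the mass of $\mathsf M_t$ is unbounded, or some of it escapes to infinity. The total mass depends continuously on the normalization and decreases to $0$ as the normalization grows. Replacing $a$ by $Ka$, $K\ge1$, leaves mass at least $\max(K^{-2}\mathsf M_t[0,\infty),\mathsf M_t[K,\infty))$.

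So, along a subsequence, there is a normalization $a'$ with $a'/a\to\infty$ for which the total mass equals a fixed $\varepsilon\in(0,1/2)$. Condition (ii) holds for $a'$, and $(R(t)-b)/a'\to0$. Along a further subsequence, this contradicts both alternatives of Proposition 6.

Hence $\mathsf M_t$ is relatively compact on $[0,\infty)$. By Proposition 6 and uniqueness in the Lévy–Khintchine formula, it has a single limit point, which is nonzero. ∎

### 3.4. The limit is self-decomposable

For every $W$,
$$\mathbb P(L_{n+1}\ne L_n)\le\mathbb E\sum_kP_k(1-P_k)^n\to0 .$$
Under the hypothesis of Theorem 1, convergence of types therefore gives
$$a_{n+1}/a_n\to1,\qquad (b_{n+1}-b_n)/a_n\to0.\tag{3.8}$$

Assume (C) and $a(t)=a_{\lfloor e^t\rfloor}\to\infty$. Given $c\in(0,1)$, (3.8) provides $s<t$ with $s\to\infty$ and $a(s)/a(t)\to c$. By (3.3), $a(s)=o(g(s))$. If $s\le z(t)$ along a subsequence, then (3.1) and (ii) give $a(s)=o(a(t))$, which is false. Hence $m(s)\sim m(t)$.

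The part of $\Theta_t$ coming from $x\le s$ is $m(s)/m(t)$ times the image of $\Theta_s$ under multiplication by $a(s)m(s)/(a(t)m(t))\to c$. So the limiting Lévy measure dominates its image under multiplication by $c$. Thus $Z$ is of class (a).

## 4. Scales with macroscopic jumps

In Sections 4 and 5, assume $(R(t)-b(t))/a(t)\Rightarrow Z$, with $Z$ nondegenerate and $a(t)\to\infty$. By (2.2) and convergence of types:

**(T)** If $s,r\to\infty$ and $A(s)/r$ converges in law, then the limit is degenerate or has the type of $Z$.

Call a sequence $t\to\infty$ *good* if $G(t)=O(g(t))$.

**Proposition 7.** *If some good sequence has $\liminf\kappa(t)>0$, then $Z$ is of class (b).*

*Proof.* Measure space in units of $t$ and time in units of $t/m(t)$. Then $S$ has Lévy tail $\pi_t$, and $A_t(u):=A(ut)/g(t)$ is the integral of $\chi_t$ along the path started at $u$, where
$$\pi_t(u)=t\bar F(ut)/m(t),\qquad \chi_t(u)=th(ut)/I(t).$$
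Both functions are nonincreasing and have integral $1$ over $(0,1)$. Along a subsequence they converge, at continuity points, to right-continuous functions $\pi$ and $\chi$. Moreover $\pi_t(u)du\to\omega\delta_0+\pi(u)du$ for some $\omega\ge0$. By hypothesis $\pi>0$ on $(0,1)$.

Put $q_{k,t}(u)=\mathbb EA_t(u)^k$. By (2.5) and goodness, for all $k$ and $K$,
$$\int_0^Kq_{k,t}=O(1),\qquad \int_0^1q_{1,t}\ge1/4.\tag{4.1}$$

**Step 1: small values.** Start from $u_t\to u>0$, and suppose $A_t(u_t)\Rightarrow Z'$. Jumps of size at most $y$ have total mean at most $y\vee1$ per unit time, and they are independent of the larger jumps. Hence, for small $r,\delta>0$,
$$\mathbb P\big(A_t(u_t)\le r\chi_t(u_t-\delta)\big)\ge(1-e^{-r\pi_t(u_t)})(1-Cr/\delta).$$

Conversely, $A_t(u_t)\ge\tau\chi_t(u_t)$. Killing by time $r$ requires one jump larger than $u_t-\delta$, or two jumps larger than $\delta^3$, or that the jumps of size at most $\delta^3$ sum to more than $\delta$. The last sum has second moment at most $r\delta^3+r^2$. So
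$$\mathbb P(\tau\le r)\le r\pi_t(u_t-\delta)+r\delta+O_\delta(r^2).$$

When $\pi(u)>0$, these bounds have two consequences.

* If $\chi$ vanishes near $u$, then $\mathbb P(Z'=0)>0$.
* If $\chi(u)>0$ and $\pi,\chi$ are continuous at $u$, then $\mathbb P(Z'\le x)\sim x\pi(u)/\chi(u)$ as $x\downarrow0$.

**Step 2: $\chi$ is not identically zero.** Suppose it is. By (4.1) there are $\varepsilon>0$ and sets $D_t\subset(\varepsilon,1-\varepsilon)$ of measure at least $\varepsilon$, on which $q_{1,t}\ge\varepsilon$ and $q_{2,t}\le1/\varepsilon$.

Limits of $A_t(u_t)$ with $u_t\in D_t$ have mean at least $\varepsilon$ and an atom at $0$. By (T), we may translate $Z$ so that $Z\ge0$ has an atom at $0$. Then every limit with $u_t\to u\in(0,1)$ has the form $cZ$ with $c\ge0$, and $c\ge\varepsilon/\mathbb EZ>0$ if $u_t\in D_t$. Put $p=\mathbb P(Z>0)>0$. If the starting point $u$ is uniform on $D_t$, then
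$$\lim_{x\downarrow0}\liminf_t\mathbb P(A_t(u)>x)\ge p.\tag{4.2}$$

Let $T=1\wedge\inf\{s:S_s>\varepsilon/2\}$, which is independent of $u$. The amount accumulated before $T$ is at most $\chi_t(\varepsilon/2)\to0$. The process is killed at $T$ with probability at least $\frac12(1-e^{-\varepsilon\kappa(t)/4})\ge c_0>0$.

The position $u-S_T$ has density at most $1/\varepsilon$. So, by (4.1), apart from an event of arbitrarily small probability, a surviving process is at a point of a fixed compact subset of $(0,1)$ where $q_{1,t}$ is below a fixed constant. From such points the laws of $A_t$ are tight, and all their limits have the form $cZ$. Hence $\limsup_t\mathbb P(A_t(u)>x)\le(1-c_0)p$ for every $x>0$. This contradicts (4.2).

**Step 3: the limiting moment equations.** Let $u^*=\sup\{u:\pi(u)\chi(u)>0\}\in(0,\infty]$, and put $B=\log(\chi/\pi)$ on $(0,u^*)$.

By Fatou's lemma, $\liminf_t q_{k,t}(u)<\infty$ for almost every $u$. So Step 1 and (T) let us normalize $Z$ so that $Z\ge0$ and $\mathbb P(Z\le x)\sim x$, and they show that all $c_k=\mathbb EZ^k$ are finite. At continuity points $u<u^*$, every subsequential limit of $A_t(u)$ is $e^{B(u)}Z$.

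It follows that $(q_{k,t}-c_ke^{kB})\mathbf 1\{q_{2k,t}\le K\}\to0$ almost everywhere, for each $K$. By (4.1), $q_{k,t}\to c_ke^{kB}$ in measure, and then in $L^1$, on every $(0,u)$ with $u<u^*$.

Put $f=e^{kB}$, extended by $0$ to $[-\infty,0]$, and $\phi_k=kc_{k-1}/c_k$. Passing to the limit in (2.4) gives, in distributions on $(0,u^*)$,
$$(\omega f+\pi*f)'=\phi_k\,\pi f .$$
Let $\Pi$ be the measure on $(0,\infty]$ with tail $\pi$. The function $f$ is integrable at $0$ and locally of bounded variation on $(0,u^*)$. Hence
$$(\pi*f)'(u)=\int(f(u)-f(u-y))\,\Pi(dy),$$
and the integral converges absolutely in $L^1_{\rm loc}$. If $\omega>0$, then $f$ is therefore locally absolutely continuous. Reading $\omega B'$ as $0$ when $\omega=0$, we get, for almost every $u$ and all $k\ge1$,
$$k\omega B'(u)+\int_{(0,u)}\big(1-e^{-k(B(u)-B(u-y))}\big)\Pi(dy)=(\phi_k-1)\pi(u).$$

Let $k\to\infty$. The positive part of the integrand contributes $o(k)$, and the right side is at least $-\pi(u)$. A nonzero negative part would grow exponentially. So $B(u-y)\le B(u)$ for $\Pi$-almost every $y<u$, and $\omega B'(u)\ge0$.

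Taking differences in $k$, with $\phi_0=1$, gives a Hausdorff moment problem, which has a unique solution. So there are $\omega_0\ge0$ and a measure $\Lambda$ on $(0,\infty)$, determined by $Z$, such that
$$\phi_k=1+\omega_0k+\int(1-e^{-kx})\Lambda(dx)$$
and, for almost every $u<u^*$ and all $x>0$,
$$\omega B'(u)=\omega_0\pi(u),\qquad \Pi\{y:B(u)-B(u-y)>x\}=\pi(u)N(x).\tag{4.3}$$
Here $N(x)=1+\Lambda(x,\infty)$, and $B=-\infty$ on $[-\infty,0]$.

Suppose $\Lambda=0$. If $\omega_0>0$, then $B$ is strictly increasing, so $\pi=\chi e^{-B}$ is strictly decreasing, and (4.3) gives $\Lambda\ne0$. Hence $\omega_0=0$ and $c_k=k!$, so $Z$ is exponential. From now on let $\Lambda\ne0$.

**Step 4: regularity of $B$.** Choose $x_0$ with $N(x_0)>1$. By (4.3) there are arbitrarily small $0<s<u$ with $B(u)-B(s)>x_0$. Since $\chi$ is nonincreasing, $\pi(s)\ge e^{x_0}\pi(u)$. So $\pi(0+)=\infty$.

By Fubini's theorem there are then arbitrarily small $y$ with $B(u-y)\le B(u)$ for almost every $u$. By right-continuity, $B$ is nondecreasing. The pairs $s,u$ above show that $B(0+)=-\infty$.

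If $B$ jumped by more than $x$ at $s$, then (4.3) would give $\pi(u-s)\le\pi(u)N(x)$ for almost every $u>s$. This fails as $u\downarrow s$. If $B$ were constant on a maximal interval with left endpoint $s$, then $\pi(u-s)=\pi(u)N(0+)$ almost everywhere in that interval. This makes $N(0+)$ finite, and again fails as $u\downarrow s$.

So $B$ is continuous and strictly increasing, and $\pi$ is strictly decreasing on $(0,u^*)$. Equation (4.3) becomes
$$\pi(y)=\pi(u)\,N\big(B(u)-B(u-y)\big),\qquad 0<y<u<u^*,\tag{4.4}$$
at first for almost every $u$. Given $u_0$, choose $y$ so that $N$ is continuous at $B(u_0)-B(u_0-y)$. Then (4.4) shows that the monotone function $\pi$ is continuous at $u_0$. Consequently $N$ is a decreasing homeomorphism from $(0,\infty)$ onto $(1,\infty)$, and (4.4) holds for all $u$.

**Step 5: solving (4.4).** We use the reduction to concavity of Aczél, Maksa, Ng and Páles [1]. The increment
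$$B(u)-B(u-y)=N^{-1}(\pi(y)/\pi(u))$$
is strictly decreasing in $u$. So $B$ is strictly concave, and its left derivative $B'$ is positive and nonconstant.

As $y\downarrow0$, $N^{-1}(\pi(y)/\pi(u))\sim yB'(u)$. Comparing two values of $u$, we see that $N^{-1}(\lambda r)/N^{-1}(r)$ has a positive finite limit as $r\to\infty$, for an interval of values of $\lambda$. This limit is not always $1$. By [2, Theorem 1.4.1], $N^{-1}$ varies regularly with a negative index, say $-1/\alpha$. Hence $N$, and by (4.4) also $\pi$, vary regularly at $0$ with index $-\alpha$.

Now put $y=\theta u$ and let $u\downarrow0$:
$$B(u)-B((1-\theta)u)\to N^{-1}(\theta^{-\alpha})\in(0,\infty),\qquad 0<\theta<1.$$
So $e^B$ varies regularly at $0$ with some index $\gamma>0$, and the limit equals $-\gamma\log(1-\theta)$. That is,
$$N(x)=(1-e^{-x/\gamma})^{-\alpha}.$$

Finiteness of $\phi_1$ gives $\alpha<1$. Monotonicity of $\chi=\pi e^B$ gives $\gamma\le\alpha$. Since $\pi$ is integrable at $0$ and $B'$ is not, (4.3) gives
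$$\omega=\omega_0=0.\tag{4.5}$$
Finally,
$$\phi_k=\int_0^\infty ke^{-kx}N(x)\,dx=\frac{\Gamma(1-\alpha)\Gamma(1+k\gamma)}{\Gamma(1-\alpha+k\gamma)} .$$
By (1.1), $Z$ has the law of $Z_{\alpha,\alpha-\gamma}$. ∎

## 5. The remaining regime

The next lemma is a form of the classical characterization of generalized Pareto laws.

**Lemma 8.** *Let $\lambda\neq0$ be a measure on $(0,\infty)$ with $\int e^{-x}\lambda(dx)<\infty$. Suppose $\lambda(v,v+\mathcal E)$ is degenerate or has the type of $Z$, for all but countably many $v>0$. Then $\lambda(dx)=Ce^{-\rho x}dx$ for some $\rho>-1$, and $Z$ has the type of $\int_0^{\mathcal E}e^{-\rho x}dx$.*

*Proof.* Let $J(v)=\int_{(v,\infty)}e^{-x}\lambda(dx)$. If $J(v)>0$, then $\lambda(v,v+\mathcal E)$ is nondegenerate with left endpoint $0$. Comparing quantiles, the measures $\lambda(v+\cdot)$ on $(0,\infty)$ are proportional for the admissible such $v$. So $J(v+x)/J(v)$ does not depend on $v$. By right-continuity, $J(v+x)J(0)=J(v)J(x)$ for all $v,x\ge0$. Hence $J$ is exponential. ∎

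**Proposition 9.** *Suppose (C) fails and $\kappa\to0$ along every good sequence. Then $Z$ is of exponential type or of class (c).*

*Proof.* First, $g\to\infty$. Otherwise (2.5) gives a sequence $s\to\infty$ with $\mathbb ER(s)$ bounded, contrary to $a(s)\to\infty$. In particular $\nu=\infty$. Since (C) fails, $\mu=\infty$.

Next, (C) fails along some good sequence $t$. This is clear if $G=O(g)$. Otherwise take $t'\to\infty$ with $g(t')<G(t')/2$, and $s<t'$ with $g(s)=G(t')$. Then $m(t')>2m(s)$. The point $t\in(s,t')$ with $m(t)=2m(s)$ satisfies $g(t)\ge G(t)/2$ and $I(t)\le2I(s)$, as required.

Along a subsequence, $I(t(v))/I(t)$ converges at continuity points to a nonincreasing right-continuous function $J(v)$. The failure of (C) gives $J(0+)>0$, and goodness gives $J(v)\le Ce^{-v}$. Put $\lambda(dv)=-e^v\,dJ(v)$.

Fix a continuity point $v>0$ with $J(v)>0$, and $0<\delta<J(v)/2$. Define $z$ by $I(z)=\delta I(t)$. For $c\in(0,1)$, every $x\in[cz,t]$ has $g(x)\ge c\delta g(t)$, so such points form good sequences. Also $m(z)\ge\delta I(t)/G(t)$, so $m(t)=O(m(z))$. Hence $[z,t]$ is flat.

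The integral of $\mathbb E\langle h-h_z\rangle$ over starting points in $[0,t(v)]$ is at most $U(t(v))I(z)$. So some starting point $s\in[t(v)/2,t(v)]$ satisfies
$$\mathbb E\langle h-h_z\rangle\le4\delta e^vg(t).$$
Eventually $s>z$, and by flatness $m(s)\sim e^{-v}m(t)$.

Apply Lemma 5 to $[z,s]$ and $h_z$. The part of the integral below $z$ has mean at most $\mathbb P(Y\le z)g(z)\le(\delta e^v+o(1))g(t)$. Thus
$$\mathbb E\Big|A(s)-\int_{Y\vee z}^s\frac{dI}m\Big|\le(5\delta e^v+o(1))\,g(t).$$
By the second part of Lemma 5,
$$\frac1{g(t)}\int_{Y\vee z}^s\frac{dI}m\ \Rightarrow\ -\int_{(v,v+\mathcal E)}e^x\,d(J\vee\delta)(x).$$
Letting $\delta\to0$ slowly, we obtain $s\to\infty$ with $A(s)/g(t)\Rightarrow\lambda(v,v+\mathcal E)$. Now apply (T) and Lemma 8. The bound $J(v)\le Ce^{-v}$ gives $\rho\ge0$. ∎

## 6. Proofs of Theorem 1 and Corollary 3

For $a_n\to\infty$, Section 3.4 and Propositions 7 and 9 cover all possibilities. It remains to treat $a_n\not\to\infty$ and to realize the laws.

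### Bounded normalization

Take $x<y$ in the support of $Z$. There are integers $k_n<l_n$ with $(k_n-b_n)/a_n\to x$ and $(l_n-b_n)/a_n\to y$. So every finite limit point $a$ of $(a_n)$ has $a(y-x)\in\{1,2,\dots\}$.

By (3.8), the limit points of $(a_n)$ form a connected subset of $[0,\infty]$. If $a_n\not\to\infty$, it follows that $a_n\to a\in(0,\infty)$. Then $k_n-b_n\to ax$ and $b_{n+1}-b_n\to0$, so $k_n$ is eventually constant and $b_n$ converges. Hence $L_n\Rightarrow L$ for some nondegenerate $L$.

If $\mu<\infty$, then (3.3) forces $\nu<\infty$.

If $\mu=\infty$, then $R(t)\Rightarrow L$ by (2.1). By Blackwell's theorem, the probability that $X$ visits a fixed interval $[0,K]$ tends to $0$. A marked jump from above $\log2$ has size less than $\log 2$, so it does not kill. The strong Markov property at the first mark gives
$$\mathbb P(L\ge k+1)=\mathbb P(L\ge1)\,\mathbb P(L\ge k).$$
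So $L$ is geometric.

### Classes (b) and (c) occur

Class (b) occurs by [5, 8].

The events $\{\xi>\log2\}$ and $\{\eta>\log 2\}$ are disjoint, so the far tails of $\xi$ and $\eta$ can be prescribed separately. For (c), take $\bar F(x)=1/x$ and $h(x)=(\log x)^\rho/x$ for large $x$. Then $m(t)\sim\log t$, and $[t^\varepsilon,t]$ is flat for each $\varepsilon\in(0,1)$. Lemma 5 gives $\log Y/\log t\Rightarrow e^{-\mathcal E}$ and
$$\rho A(t)=(\log t)^\rho-(\log Y)^\rho+o_P((\log t)^\rho).$$
Therefore
$$\frac{\rho L_n}{(\log\log n)^\rho}\Rightarrow1-e^{-\rho\mathcal E}.$$

### Class (a) occurs

We discretize the Jurek–Vervaat representation [9] and place its pieces on widely separated scales.

Let $\mathsf M$ be as in (1.2), and let $Q$ be the measure on $(0,\infty)$ with tail $k$. Let $Q_i$ be restrictions of $Q$ to compact intervals that increase to $(0,\infty)$. Let them increase so slowly that, for large $i$, $Q_i$ is carried by $[1/i,\infty)$ and $\int(1+y^2)Q_i(dy)\le i^{1/4}$. Put
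$$h_i=2^{-i^2},\qquad \ell_i=(4\sigma^2i^3+i^{5/2})/h_i .$$
Let $F_i$ be $2/(i\ell_i)$ times the image of $Q_i$ under $y\mapsto yi^2/h_i$. It is carried by $[2,\infty)$, and its first moment is at most $2i^{-5/4}$.

Partition $[1,\infty)$ into consecutive intervals $\Delta_i$, $i\ge i_0$, of lengths $\ell_i$. Define the law of $W$ as follows:

* $h=h_i$ on $\Delta_i$;
* the law of $\xi$ on $[2,\infty)$ is $\sum_{i\ge i_0}F_i$;
* the remaining probability sits at a single value of $\xi$.

For large $i_0$, that value can be chosen close to $1$ so that $\mu=1$.

For $t\in\Delta_j$ take $a(t)=j^2$. Then $I(t)/a(t)^2\to\sigma^2$. Before the division by $a(t)$, the pairs with $x\in\Delta_i$ and $\xi$ drawn from $F_l$ contribute to $\Theta_t$ the measure
$$\frac{2\ell_i}{l\ell_l}\times\big(\text{image of }Q_l\text{ under }y\mapsto yl^2h_i/h_l\big).$$
For $l>i$, its mass is at most $2^{-l}$ times a polynomial in $l$. For $l<i$, its second moment is at most $2^{-i}$ times a polynomial in $i$. The values $\xi<2$ contribute second moment at most $4\int_0^\infty h^2<\infty$, and the points $x<1$ contribute finite mass.

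Together these parts are dominated by one fixed measure that integrates $y^2\wedge1$. So their contribution to $\mathsf M_t$ vanishes as $a(t)\to\infty$.

For the terms with $l=i$, let $f$ be continuous with $0\le f(y)\le y^2\wedge1$. By dominated convergence,
$$\sum_{i_0\le i\le j}\frac2i\int f(yi^2/j^2)\,Q_i(dy)\ \to\ \int_0^1\frac{2\,du}u\int f(yu^2)\,Q(dy)=\int_0^\infty f(y)\frac{k(y)}y\,dy .$$
The limit is the same without the term $i=j$. Hence $\mathsf M_t\to\mathsf M$, and Theorem 2 applies. This completes the proof of Theorem 1. ∎

### Proof of Corollary 3

The function $h$ varies regularly with index $-\beta$, where $\beta=2/\alpha-1$, and $a(t)^2\sim Dth(t)\to\infty$. By Karamata's theorem,
$$g(t)/a(t)^2\to1/(D\mu(1-\beta)).$$

Substitute $x=ut$ in $\Theta_t$. For fixed $u\in(0,1)$, the measure $(t/\mu)(y^2\wedge1)\mathbb P(\xi h(ut)/(\mu a(t))\in dy)$ converges weakly. The limit is $\mu^{-1-\alpha}u^{-\alpha\beta}$ times $(y^2\wedge1)\alpha y^{-\alpha-1}dy$ if $\alpha<2$, and the same factor times $\delta_0$ if $\alpha=2$.

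Potter's bounds dominate the masses by $Cu^{-\alpha\beta-\varepsilon}$, which is integrable because $\alpha\beta=2-\alpha<1$. Integration over $u$ gives the factor $1/(\alpha-1)$. ∎

## 7. Proof of Theorem 4

Sufficiency is the theorem of [5]. Conversely, suppose $R(t)/a(t)\Rightarrow Z=Z_{\alpha,\beta}$, and put $\gamma=\alpha-\beta>0$.

Laws of class (a) are unbounded below. For exponential laws and the laws in (c), $k\mathbb EZ^{k-1}/\mathbb EZ^k$ is affine in $k$, whereas in (1.1) it grows like $k^\alpha$. So $Z$ has none of these types, and some good sequence has $\liminf\kappa>0$.

Take *any* such sequence, and pass to limits as in Section 4. Then (4.4) and (4.5) hold. The parameters are our $\alpha$ and $\gamma$, because $Z$ determines $N$.

**Step 1: all solutions of (4.4).** With $P=\pi^{-1/\alpha}$ and $V=e^{B/\gamma}$, the equation reads
$$P(y)/P(u)=1-V(u-y)/V(u).$$
Letting $y\downarrow0$ shows that $PV'/V$ is a constant $p_0>0$, so $V$ is $C^1$. Differentiating in $y$ gives $P'(y)=p_0V'(u-y)/V'(u)$. Hence $\log V'$ is affine. Since $P(0+)=V(0+)=0$, there is $c\in\mathbb R$ such that, on $(0,u^*)$,
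$$\pi(u)\propto\Big(\frac{1-e^{-cu}}c\Big)^{-\alpha},\qquad e^{B(u)}\propto\Big(\frac{e^{cu}-1}c\Big)^{\gamma}.\tag{7.1}$$
For $c=0$, both fractions are read as $u$.

**Step 2: $\int_0^\infty\pi=\infty$.** Suppose the integral equals $M<\infty$. Note that $\mu=\infty$, since $\kappa\not\to0$.

Points $x$ with $2M\le m(x)/m(t)\le K$ satisfy $x/t\to\infty$. They form good sequences, because $G(x)\le\max(G(t),I(x)/m(t))$. Along them, the quantity $\omega$ of Section 4 is at least $1/K$. By (4.5), we must have $\kappa(x)\to0$. Letting $K\to\infty$ slowly, we obtain a sequence $s$ such that $[s(v),s]$ is flat for every $v$.

Apply Lemma 5 with $z=s(v)$ and $\psi=h_z$. On $\{Y\le z/2\}$, whose probability tends to $e^{-v}$, the integral in that lemma is at least $\int_0^sh_z/(2m(s))$. Since $A(s)/a(s)$ is tight,
$$\frac1{m(s)}\int_0^sh_z=O(a(s)).$$
So the errors in Lemma 5 are $o(a(s))$. Also, the images of $dI(x)/(m(x)a(s))$ under $x\mapsto\log(m(s)/m(x))$ are locally bounded measures on $[0,\infty)$. Let $\lambda$ be a vague limit point.

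We have $\langle h\rangle=\langle h_z\rangle$ on $\{Y>z\}$. Taking $z=s(v')$ with $v'$ large, Lemma 5 therefore yields
$$A(s(v))/a(s)\Rightarrow\lambda[v,v+\mathcal E)$$
for $v=0$ and for every non-atom $v$ of $\lambda$.

The case $v=0$ shows that $\lambda\ne0$ on $(0,\infty)$ and that $\int e^{-x}\lambda(dx)=\mathbb EZ<\infty$. By (T) and Lemma 8, $Z$ is of beta or exponential type if $\rho\ge0$, and lacks some moments if $\rho<0$. This is a contradiction.

**Step 3: the limits are powers.** By Step 2, $\pi>0$ everywhere. Suppose $u^*<\infty$, so that $\chi=0$ beyond $u^*$. For $u>u^*$, limits of $A_t(u)$ have an atom at $0$. As $Z$ has no atom at its left endpoint, (T) shows that these limits vanish.

Thus $q_{1,t}\to c_1f$ in $L^1_{\rm loc}[0,\infty)$, where $f=e^B\mathbf 1_{(0,u^*)}$. By (2.4), the continuous function $\pi*f$ is nondecreasing. But $\pi$ is strictly decreasing on $(0,u^*)$, so $\pi*f(u)<\pi*f(u^*)$ for $u>u^*$. Hence $u^*=\infty$.

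In (7.1), $c<0$ now contradicts Step 2, and $c>0$ contradicts the monotonicity of $\chi$. So $c=0$.

For $u\le1$, goodness gives $I(ut)/I(t)\le Cm(ut)/m(t)$. Since $\omega=0$, neither $\pi_t$ nor $\chi_t$ concentrates mass at $0$. Therefore, locally uniformly in $u>0$,
$$\frac{m(ut)}{m(t)}\to u^{1-\alpha},\qquad \frac{I(ut)}{I(t)}\to u^{1-\beta},\qquad \kappa(ut)\to1-\alpha.\tag{7.2}$$

**Step 4: propagation to all scales.** For some $\varepsilon\in(0,1-\alpha)$, the set
$$\mathcal T=\{t:\ g(t)\ge\varepsilon G(t),\ \kappa(t)\ge\varepsilon\}$$
is unbounded. We have shown that (7.2) holds as $t\to\infty$ in $\mathcal T$. In particular $g(ut)/g(t)\to u^\gamma$, so $2t\in\mathcal T$ for all large $t\in\mathcal T$.

Thus $\mathcal T$ contains a sequence $2^kt_0$, $k\ge0$. The local uniformity in (7.2) then shows that $m$ and $I$ vary regularly with indices $1-\alpha$ and $1-\beta$. The monotone density theorem [2, Theorem 1.7.2] gives the regular variation of $\bar F$ and $h$. ∎
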